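# Petri Net Reachability Along Finite-index Traces: A Bottom-up Proof

Claude

*Autonomous unpublished manuscript*

**Abstract.** Atig and Ganty proved that Petri net reachability along a finite-index context-free language is interreducible with reachability in Petri nets with weak inhibitor arcs, and is therefore decidable. We give a short, self-contained proof of both reductions. For the first, we write down a net that evaluates a derivation tree from the leaves upwards. Its registers record runs that are already known to exist, so its soundness is a state invariant, and no recursive program has to be verified or compiled. For the second, we keep the gadget of Atig and Ganty and show that one conservation law and one word morphism prove it correct.

## 1 Introduction

A recursive program whose counters are never tested for zero can be modelled by two devices: a context-free grammar for its calls and returns, and a Petri net (PN) for its counters. Verifying it amounts to asking whether some word of the grammar drives the net to a given marking.

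Atig and Ganty [1] solved this problem for words that can be derived with at most $k$ variables present at any time, and hence for finite-index context-free languages (fiCFL). They showed it to be equivalent to reachability in Petri nets with weak inhibitor arcs (PNW), which is decidable by a theorem of Reinhardt [9].

Their reduction to PNW has several layers. The grammar is annotated with budgets. A recursive procedure descends a derivation tree, guessing pairs of markings, and is proved correct. Its tail calls are eliminated and its remaining call stack is bounded. It is then rewritten as a net program with subroutines, which is compiled into a net.

Our contribution is a proof without these layers. On the way down a tree, a stored pair of markings is a guess whose correctness depends on the rest of the execution. On the way up, it is an established fact, and there is no pending call to remember. A single composition rule combines two such facts, whichever of them was obtained first. The whole net then fits in one table (Section 3). In the converse reduction, we replace the three doubly inductive or case-based lemmas of [1] by a counting argument and an explicit translation of runs (Section 4).

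Several ingredients are borrowed. From [1] we take the storage of two markings per budget level and the use of monotonicity. The token-moving loops of our net are a symmetric, time-reversed form of theirs, and the gadget of Section 4 is also theirs. The evaluation order is Ershov's [3]; see [4] for its connection with the index. The composition rule is the cut rule from the linear-logic reading of nets [5].

We close the introduction with later work. Guttenberg, Keskin and Meyer [7] proved decidability for all context-free languages, by a much more involved decomposition algorithm. Xue and Fu [10] obtain upper bounds for finite-index grammars by a reduction to the extended counter systems of [6], and improve them in dimension one. Bizière, Leroux and Sutre [2] reduce Strahler-bounded reachability in branching vector addition systems to PNW reachability; in that model the results of two subtrees are added, whereas here they are composed sequentially. We use none of these results. Both reductions are proved from the definitions, and Reinhardt's theorem serves, as in [1], only to conclude decidability.

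## 2 Preliminaries

### 2.1 Context-Free Languages and Their Finite-index Approximations

As in [1], a *grammar* $G=(\mathcal X,\Sigma,\mathcal P)$ has variables $\mathcal X$, terminals $\Sigma$, and productions of the forms $X\to UV$ and $X\to\sigma$, where $U,V\in\mathcal X$ and $\sigma\in\Sigma\cup\{\varepsilon\}$. We write $L(X)$ for the set of terminal words derivable from $X$.

A derivation is *$i$-index bounded* if none of its sentential forms has more than $i$ occurrences of variables. The words of $L(X)$ with such a derivation form $L^{(i)}(X)$. A *fiCFL* is a language $L(A)$ that equals $L^{(k)}(A)$ for some $k$.

The next lemma is standard [1, 4]. Its proof is in the appendix.

**Lemma 1.** *The sets $L^{(i)}(X)$, for $i\ge1$ and $X\in\mathcal X$, form the least family such that:*

*(a) if $X\to\sigma$, then $\sigma\in L^{(i)}(X)$;*

*(b) if $X\to UV$, $i\ge2$ and $\{\ell,r\}=\{i-1,i\}$, then $L^{(\ell)}(U)\,L^{(r)}(V)\subseteq L^{(i)}(X)$.*

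### 2.2 Petri Nets with Weak Inhibitor Arcs

Multisets are written additively, and $0$ is the empty multiset. A *net* has finite sets $S$ of places and $T$ of transitions, and an initial marking $m_\imath\in\mathbb N^S$. A transition $t$ has an input $I(t)\in\mathbb N^S$, an output $O(t)\in\mathbb N^S$ and a set $Z(t)\subseteq S$ of *tested* places. We display it as $I(t)\rightsquigarrow O(t)$, with $Z(t)=\emptyset$ unless stated otherwise.

We write $m[t\rangle m'$ if $m$ vanishes on $Z(t)$ and, for some $e\in\mathbb N^S$, we have $m=I(t)+e$ and $m'=O(t)+e$. This extends to words of transitions. We put $I(\varepsilon)=O(\varepsilon)=0$.

A net is a *PNW* if the sets $Z(t)$ form a chain under inclusion. This agrees with [1], where they are required to be downward closed for some numbering of the places: number each place by the first set of the chain containing it, and put the untested places last.

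**Theorem 2** (Reinhardt [9]). *Given a PNW and a marking $m_f$, it is decidable whether $m_f$ is reachable from $m_\imath$.*

A *PN* is a net without tested places. It is *monotone*: $m[w\rangle m'$ implies $(m+e)[w\rangle(m'+e)$. This gives the *cut rule*

$$
m_1\,[u\rangle\,(m_2+e)\quad\text{and}\quad(e+m_3)\,[v\rangle\,m_4
\qquad\Longrightarrow\qquad
(m_1+m_3)\,[uv\rangle\,(m_2+m_4),
\tag{1}
$$

the intermediate marking being $m_2+e+m_3$.

### 2.3 Reachability Along a fiCFL

An instance of *PN reachability along fiCFL* consists of a PN $N$, a marking $m_f$, a grammar $G=(\mathcal X,T,\mathcal P)$ over the transitions of $N$, a variable $A$ and a number $k$. It asks whether
$$m_\imath[w\rangle m_f\quad\text{for some }w\in L^{(k)}(A).$$
We do not assume $L(A)=L^{(k)}(A)$. The emptiness problem for the intersection of a fiCFL with a labelled Petri net language reduces to this one (Appendix A.3).

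The next two sections prove the theorem of [1].

**Theorem 3.** *PN reachability along fiCFL and PNW reachability reduce to each other. In particular, the former is decidable.*

## 3 From Reachability Along a fiCFL to PNW Reachability

Fix an instance as above. Since $L^{(0)}(A)$ is empty, we assume $k\ge1$. Call a triple $(m,X,m')$ *$i$-valid* if $m[w\rangle m'$ in $N$ for some $w\in L^{(i)}(X)$. We construct a PNW $N'$ that generates valid triples.

**Constructing the net $N'$.** There are $k$ *registers*. Register $i$ consists of a place $X_i$ for each $X\in\mathcal X$ and two places $\mathsf{in}_i(s)$, $\mathsf{out}_i(s)$ for each $s\in S$. Extend $\mathsf{in}_i$ and $\mathsf{out}_i$ additively to markings. Register $i$ *holds* the triple $(m,X,m')$ if its content is exactly
$$\langle m,X,m'\rangle_i=\mathsf{in}_i(m)+X_i+\mathsf{out}_i(m').$$

The remaining places are the *control places* $q_i$, $a_{\ell r}$, $b_i$ occurring in the table below. The initial marking is $q_{k+1}$. In the table, $s$ ranges over $S$. The first two lines are for $1\le i\le k$. The others are for $2\le i\le k$ and both pairs $(\ell,r)$ with $\{\ell,r\}=\{i-1,i\}$.

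$$
\begin{array}{lrcll}
\textit{shift}& q_{i+1}&\rightsquigarrow& q_i+\langle I(\sigma),X,O(\sigma)\rangle_i&\text{for each }X\to\sigma\\
\textit{pad}& q_i&\rightsquigarrow& q_i+\mathsf{in}_i(s)+\mathsf{out}_i(s)\\[6pt]
\textit{select}& q_{i-1}+U_\ell+V_r&\rightsquigarrow& a_{\ell r}+X_i&\text{for each }X\to UV\\
\textit{cancel}& a_{\ell r}+\mathsf{out}_\ell(s)+\mathsf{in}_r(s)&\rightsquigarrow& a_{\ell r}\\
\textit{switch}& a_{\ell r}&\rightsquigarrow& b_i\\
\textit{pour}& b_i+\mathsf{x}_{i-1}(s)&\rightsquigarrow& b_i+\mathsf{x}_i(s)&\text{for }\mathsf x\in\{\mathsf{in},\mathsf{out}\}\\
\textit{close}& b_i&\rightsquigarrow& q_i&\text{testing registers }1,\dots,i-1
\end{array}
$$

Only *close* has tested places, and these sets form a chain, so $N'$ is a PNW.

The registers form a stack with register $k$ at the bottom, and a token in $q_i$ says that register $i$ is on top. There is always exactly one control token. Between two consecutive markings in which it lies on a $q$-place, the net fires one *shift*, one *pad*, or a sequence
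$$\textit{select}\;\;\textit{cancel}^{\,*}\;\textit{switch}\;\;\textit{pour}^{\,*}\;\textit{close},$$
which we call a *merge*. A merge applies the cut rule to the two topmost triples.

**Lemma 4.** *In every reachable marking of $N'$ with a token in $q_i$, the registers $j<i$ are empty and each register $j\ge i$ holds a $j$-valid triple.*

*Proof.* This is true initially. A *shift* writes a valid triple into an empty register. A *pad* preserves validity by monotonicity.

Consider a merge from $q_{i-1}$ to $q_i$ that selects $X\to UV$ and $(\ell,r)$, and let $e\in\mathbb N^S$ count its *cancel* transitions. The places $\mathsf{out}_\ell(s)$ and $\mathsf{in}_r(s)$ receive no token before *switch*. So, before the merge, register $\ell$ held an $\ell$-valid triple of the form $(m_1,U,m_2+e)$, and register $r$ held an $r$-valid triple of the form $(e+m_3,V,m_4)$.

Since *close* requires register $i-1$ to be empty, everything left there has been poured into register $i$. That register therefore ends up holding
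$$(m_1+m_3,\;X,\;m_2+m_4),$$
which is $i$-valid by (1) and Lemma 1(b). No other register changes. ∎

**Lemma 5.** *Let $1\le i\le k$, $w\in L^{(i)}(X)$ and $m[w\rangle m'$ in $N$. For every marking $H$ of the registers $j>i$, the net $N'$ can go from $q_{i+1}+H$ to $q_i+\langle m,X,m'\rangle_i+H$.*

*Proof.* We use induction on the rules of Lemma 1.

(a) Here $w=\sigma$, $m=I(\sigma)+e$ and $m'=O(\sigma)+e$ for some $e$. Fire *shift*, then add $e$ using *pad*.

(b) Here $w=uv$ with $u\in L^{(\ell)}(U)$ and $v\in L^{(r)}(V)$, and $m[u\rangle e[v\rangle m'$ for some $e$. Apply the induction hypothesis to the factor with budget $i$. Then apply it to the factor with budget $i-1$, adding the content of register $i$ to $H$. This reaches
$$q_{i-1}+\langle m,U,e\rangle_\ell+\langle e,V,m'\rangle_r+H.$$
Finish with a merge that cancels $e$. ∎

By Lemmas 4 and 5, the triple $(m_\imath,A,m_f)$ is $k$-valid if and only if $N'$ can reach $q_k+\langle m_\imath,A,m_f\rangle_k$. The net $N'$ has $O(k(|S|+|\mathcal X|+|\mathcal P|))$ places and transitions. With Theorem 2 we obtain the first half of Theorem 3.

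**Corollary 6.** *PN reachability along fiCFL reduces to PNW reachability, in polynomial time if $k$ is written in unary. It is therefore decidable.*

## 4 From PNW Reachability to Reachability Along a fiCFL

Now let $N$ be a PNW with target marking $m_f$. After a routine transformation (Appendix A.2), we may assume:

> $(\ast)$ $m_f=0$, and no tested place occurs in $m_\imath$ or in the output of a transition $t$ with $Z(t)\neq\emptyset$.

Let $Z_1\subsetneq\dots\subsetneq Z_n$ be the nonempty sets among the $Z(t)$, and let $Z_0=\emptyset$. A transition $t$ has *level* $j$ if $Z(t)=Z_j$. Write $\|m\|_j$ for the total number of tokens that $m$ puts on $Z_j$.

We give $Z_j$ a complementary place $r_j$, which loses a token whenever $Z_j$ gains one, and conversely. Following [1], the grammar lends tokens to $r_j$ and takes them all back before $Z_j$ is tested.

**Constructing the net $N'$.** The PN $N'$ has places $S\cup\{r_1,\dots,r_n\}$ and initial marking $m_\imath$. For $1\le j\le n$ it has transitions $p_j\colon 0\rightsquigarrow r_j$ and $c_j\colon r_j\rightsquigarrow 0$. Each $t\in T$ loses its test and becomes
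$$t\colon\quad I(t)+\sum_{j=1}^n\|O(t)\|_j\,r_j\;\rightsquigarrow\;O(t)+\sum_{j=1}^n\|I(t)\|_j\,r_j .$$
Only $p_j$ and $c_j$ change the quantity $m(r_j)+\|m\|_j$, which is initially $0$. Writing $|u|_a$ for the number of occurrences of $a$ in $u$, we get
$$m_\imath[u\rangle m\ \text{ in }N'\qquad\Longrightarrow\qquad m(r_j)+\|m\|_j=|u|_{p_j}-|u|_{c_j}.\tag{2}$$

**Constructing the grammar.** Take the productions
$$
\begin{array}{lll}
A_j\to\varepsilon, & A_j\to t\,A_j & (0\le j\le n,\ t\text{ of level }j),\\
A_j\to A_{j-1}A_j,\quad & A_{j-1}\to p_j\,A_{j-1}\,c_j\quad & (1\le j\le n).
\end{array}
$$

To obtain the form required in Section 2.1, replace each terminal $a$ by a variable $[a]$ with $[a]\to a$, and split the last production into $A_{j-1}\to[p_j]B_{j-1}$ and $B_{j-1}\to A_{j-1}[c_j]$.

Give rank $1$ to each $[a]$, and rank $j+2$ to $A_j$ and $B_j$. In every binary production, one variable on the right has the rank of the head and the other has smaller rank. By Lemma 1 and induction on derivation trees, $L(X)=L^{(i)}(X)$ for every $X$ of rank $i$. Hence $L(A_n)=L^{(n+2)}(A_n)$ is a fiCFL.

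**Lemma 7.** *The marking $0$ is reachable in $N$ if and only if it is reachable in $N'$ along a word of $L(A_n)$.*

*Proof.* **If.** Let $1\le j\le n$. The letters $p_j$ and $c_j$ are generated in pairs. Each pair encloses a word derived from $A_{j-1}$, and such a word contains no transition of level $j$. So the prefix before any transition of level $j$ has equally many $p_j$ and $c_j$. By (2), the places of $Z_j$ are empty when that transition fires. Erasing all $p_j$ and $c_j$, and ignoring the places $r_j$, therefore gives a run of $N$ from $m_\imath$ to $0$.

**Only if.** Let $m_\imath[w\rangle0$ in $N$, and let $K$ be the total number of tokens output along this run. Put
$$P_j=p_j^K\cdots p_1^K,\qquad C_j=c_1^K\cdots c_j^K,\qquad P_0=C_0=\varepsilon,$$
and define a word morphism by $h(t)=C_j\,t\,P_j$ for $t$ of level $j$. We show that $P_n\,h(w)\,C_n$ is the required word.

*It leads to $0$.* For a marking $m$ of the run, let $\widehat m=m+\sum_{i=1}^n(K-\|m\|_i)\,r_i$. Consider a step $m[t\rangle m'$ of the run, with $t$ of level $j$. Every token in a tested place was output by an earlier step, so $\|m\|_i+\|O(t)\|_i\le K$ for all $i$. For $i\le j$, the test and $(\ast)$ give $\|m\|_i=\|I(t)\|_i=\|O(t)\|_i=0$.

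Starting from $\widehat m$, the word $C_j$ thus empties $r_1,\dots,r_j$. The transition $t$ does not touch these places and finds enough tokens in the others. Then $P_j$ refills them. So $\widehat m\,[h(t)\rangle\,\widehat{m'}$, and altogether
$$m_\imath\,[P_n\rangle\,\widehat{m_\imath}\,[h(w)\rangle\,\widehat 0\,[C_n\rangle\,0 .$$

*It belongs to $L(A_n)$.* We show by induction on $j$ that $P_j\,h(v)\,C_j\in L(A_j)$ for every $v\in T^*$ whose letters have level at most $j$. For $j=0$ this word is $v$, which lies in $L(A_0)$. For $j\ge1$, write $v=v_0t_1v_1\cdots t_dv_d$, where $t_1,\dots,t_d$ are the occurrences of letters of level $j$. Then
$$P_j\,h(v)\,C_j=z_0t_1z_1\cdots t_dz_d,\qquad\text{where } z_i=p_j^K\,\bigl(P_{j-1}\,h(v_i)\,C_{j-1}\bigr)\,c_j^K .$$
Each $z_i$ lies in $L(A_{j-1})$, by the induction hypothesis and the production $A_{j-1}\to p_jA_{j-1}c_j$. The productions $A_j\to A_{j-1}A_j\mid tA_j\mid\varepsilon$ generate the whole word. ∎

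This completes the proof of Theorem 3.

**Corollary 8.** *PNW reachability reduces in polynomial time to PN reachability along fiCFL, with a grammar satisfying $L(A)=L^{(k)}(A)$.*

## 5 Conclusion

We have reproved the equivalence of Atig and Ganty in full. An index bound $k$ becomes $k-1$ nested test sets, by applying the cut rule bottom-up on a stack of $k$ registers. Conversely, $n$ nested test sets become a grammar of index at most $n+2$. As in [1], the second reduction transfers Lipton's EXPSPACE lower bound [8]. The first transfers the Ackermannian upper bound for PNW reachability proved in [6].

## A Deferred Proofs

### A.1 Proof of Lemma 1

Rule (a) is clear. For (b), apply $X\to UV$, finish the derivation with budget $i-1$ while the other variable waits, and then carry out the derivation with budget $i$.

For minimality, use induction on the length of an $i$-index bounded derivation of a terminal word. A one-step derivation is covered by (a). A longer one starts with some $X\to UV$, so $i\ge2$. It continues as an interleaving of two shorter $i$-index bounded derivations, one from $U$ and one from $V$. Until the first of them finishes, the other contributes at least one variable. The first to finish is therefore $(i-1)$-index bounded, and (b) applies. ∎

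### A.2 The Assumption $(\ast)$

Add untested places $\mathit{start}$, $\mathit{idle}$, and $\mathit{busy}_t$ for each $t\in T$. Replace each $t$ by the two transitions
$$\mathit{idle}\rightsquigarrow\mathit{busy}_t\ \ (\text{testing }Z(t)),\qquad \mathit{busy}_t+I(t)\rightsquigarrow\mathit{idle}+O(t).$$
Add $\mathit{start}\rightsquigarrow\mathit{idle}+m_\imath$ and $\mathit{idle}+m_f\rightsquigarrow0$. With initial marking $\mathit{start}$ and target $0$, this is a PNW satisfying $(\ast)$.

The new places carry exactly one token until the last of these transitions fires, after which nothing is enabled. A run to $0$ must therefore create $m_\imath$, simulate transitions of $N$ one at a time, and finally remove $m_f$ with nothing left over. Such a run exists exactly when $m_f$ is reachable in $N$. ∎

### A.3 Labelled Nets

Let $\lambda\colon T\to\Sigma\cup\{\varepsilon\}$ label the transitions of a PN, and let $L=L(A)=L^{(k)}(A)\subseteq\Sigma^*$. The language $\{\lambda(w)\mid m_\imath[w\rangle m_f\}$ meets $L$ exactly when $m_f$ is reachable along $\lambda^{-1}(L)$.

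For each $\sigma\in\Sigma\cup\{\varepsilon\}$, the set $\lambda^{-1}(\sigma)\subseteq T^*$ is regular. Generate it over fresh variables, by productions of the forms $U\to[t]V$, $[t]\to t$ and $U\to\varepsilon$. Replace each original production $X\to\sigma$ by copies, with head $X$, of the productions of the corresponding start variable.

The resulting grammar generates $\lambda^{-1}(L)$ from $A$. Each replaced step can be carried out with at most one additional variable present, so every word of $\lambda^{-1}(L)$ has a $(k+1)$-index bounded derivation. ∎
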